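\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}

\title[Short proofs for the cohomology of $\mathbb{Z}^n \rtimes \mathbb{Z}/m$]
{Short proofs of the theorems of Langer and L\"uck on the cohomology of
$\mathbb{Z}^n \rtimes_{\rho} \mathbb{Z}/m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tate cohomology, exterior powers of lattices, Koszul complex,
Lyndon-Hochschild-Serre spectral sequence.}
\subjclass[2020]{20J06, 55T10}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\dual}{^{\wedge}}
\newcommand{\tate}{\widehat{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
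\renewcommand{\theequation}{\thetheorem}

\begin{document}

\begin{abstract}
Langer and L\"uck proved that the Lyndon-Hochschild-Serre spectral sequence of
$\IZ^n \rtimes \IZ/m$ collapses without extension problems if $\IZ/m$ acts freely
outside the origin, and that it need not collapse otherwise. We give short proofs
of both statements. Their vanishing theorem for Tate cohomology is read off from
one Koszul complex. Applied to the sum of the lattice and its dual, it implies the
collapse. Their counterexample is verified by computing the order of one
cohomology group.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a cyclic group $G$ of order $m$ with generator $t$, and a $\IZ G$-lattice $L$
of rank $n$ with action $\rho$. Put $\Gamma = L \rtimes_{\rho} G$. The action is
called \emph{free outside the origin} if no element $g \neq 1$ fixes a non-zero
element of $L$.

We reprove the three main results of Langer and L\"uck~\cite{LL}: the vanishing of
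half of the Tate cohomology of the exterior powers of $L$, the collapse of the
spectral sequence of $\Gamma$, and the failure of this collapse for an action
which is not free. The statements are theirs. The proofs below use only textbook
material, and no result of~\cite{LL} or of the theory of compatible group actions.

\subsection{Tate cohomology}

\begin{theorem}[Tate cohomology, {\cite[Theorem~0.1]{LL}}]\label{the:Tate}
If $G$ acts on $L$ freely outside the origin and $i+j$ is odd, then
\[
\tate^i(G;\Lambda^j L) = 0 .
\]
\end{theorem}

The proof is in Section~\ref{sec:Tate}. This theorem and the next are the
cohomological input for the computation of the $K$-theory of $C^*_r(\Gamma)$
in~\cite{LLK}.

\subsection{The conjecture of Adem-Ge-Pan-Petrosyan}

Regard a $\IZ G$-module $M$ as a $\IZ\Gamma$-module with trivial $L$-action, and
consider the Lyndon-Hochschild-Serre spectral sequence
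\begin{equation}\label{eq:LHS}
E_2^{i,j} = H^i(G;H^j(L;M)) \;\Longrightarrow\; H^{i+j}(\Gamma;M).
\end{equation}
Adem, Ge, Pan and Petrosyan~\cite[Conjecture~5.2]{AGPP} conjectured that for
$M = \IZ$ it always collapses without extension problems, and proved this for
square-free $m$.

\begin{theorem}[Free actions, {\cite[Theorem~0.5]{LL}} for $M = \IZ$]
\label{the:positive}
Let $G$ act on $L$ freely outside the origin, and let $M$ be any $\IZ G$-module.
Then the differentials $d_r$, $r \ge 2$, of~\eqref{eq:LHS} vanish and the
filtration of $H^k(\Gamma;M)$ splits for every $k$. Thus
\[
H^k(\Gamma;M) \cong \bigoplus_{i+j=k} H^i(G;H^j(L;M)).
\]
\end{theorem}

\begin{theorem}[A counterexample, {\cite[Theorem~0.6]{LL}}]\label{the:negative}
Let $m = 4$, and let $t$ act on $L = \IZ^6$ by
\[
\begin{pmatrix} 0 & 1 & 0 \\ -1 & 0 & 1 \\ 0 & 0 & 1 \end{pmatrix}
\oplus
\begin{pmatrix} 1 & 0 & 0 \\ -1 & 0 & 1 \\ 0 & -1 & 0 \end{pmatrix}.
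\]
Then the differential $d_2$ of~\eqref{eq:LHS} is non-zero for $M = \IZ$.
\end{theorem}

These theorems are proved in Sections~\ref{sec:positive} and~\ref{sec:negative}.

\subsection{Relation to earlier work}

For Theorem~\ref{the:Tate} we keep two ideas of~\cite[Section~1]{LL}: the reduction
to cyclotomic lattices, and the plan of connecting $\Lambda^j L$ to a permutation
module by an exact sequence of free modules. There the sequence is extracted from
a Schur complex with divided powers by means of an auxiliary grading, and further
sequences are spliced on by induction over the number of cyclotomic summands. Here
it is a homogeneous part of a Koszul complex, for all cyclotomic lattices at once.
The underlying ring is the Stanley-Reisner ring of a join of boundaries of
simplices. Group actions on such rings and on their quotients by linear parameters
are a classical subject, see~\cite[III.8]{Stanley}. Koszul complexes were used to
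study exterior powers for cyclic $2$-groups by Himstedt and Symonds~\cite{HS}.

In~\cite[Section~3]{LL} the vanishing of the integral differentials is deduced from
Theorem~\ref{the:Tate}, but this does not address the extension problems. For
those, Langer and L\"uck reduce to prime powers, construct a compatible group
action on a resolution by lifting $\rho$ to a free group, and apply a theorem of
Adem and Pan~\cite[Theorem~2.3]{AP}. We observe that none of this is needed:
Theorem~\ref{the:Tate} for $L\dual \oplus L$ says that every obstruction to
splitting the chain complex of $L$ lies in a trivial group. The obstruction theory,
Lemma~\ref{lem:obstruction}, is standard and goes back to Dold~\cite{Dold}. The
obstruction groups are the ones containing the characteristic classes of
Charlap-Vasquez~\cite{CV} and Sah~\cite{Sah}, see also~\cite{Pet}. Petrov and
Skorobogatov~\cite{PS} study the analogous splitting problem for semiabelian
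varieties. The device of adding a dual summand to $L$ occurs
in~\cite[Section~6]{LL}, where it serves to detect a non-zero class.

The original proof of Theorem~\ref{the:negative} computes a Charlap-Vasquez class
by chain homotopies and identifies $d_2$ in terms of such classes. Petrosyan and
Putrycz~\cite{PP} found counterexamples already for $n = 4$ by computing both sides
of the conjectured formula from explicit resolutions. We also compare the two
sides, but obtain the left one by the classical method of restricting to the
singular set, which here consists of four $2$-tori.

\subsection*{Notations and conventions}

We write $U\dual = \hom_{\IZ}(U,\IZ)$. Tensor products, exterior powers and
symmetric algebras are taken over $\IZ$ unless indicated, and carry the diagonal
action. For a chain complex $Q_*$, the complex $Q_*[j]$ has $Q_r$ in degree $j+r$
and the same differential. Standard facts on group cohomology can be found
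in~\cite{Brown}. In particular, the tensor product of a free $\IZ G$-module with a
lattice is free, and free modules have trivial Tate cohomology.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{the:Tate}}\label{sec:Tate}

Suppose that $m = p^r > 1$ for a prime $p$, and let $C \subseteq G$ be the subgroup
of order $p$. For a finite free $G$-set $S$, let $L_S \subseteq \IZ[S]$ be spanned
by the differences $s - s'$ of elements lying in the same $C$-orbit.

\begin{lemma}\label{lem:reduction}
Theorem~\ref{the:Tate} follows from the case $m = p^r > 1$ and $L = L_S$.
\end{lemma}

\begin{proof}
Tate cohomology is annihilated by $m$, and restriction to the $p$-Sylow subgroup is
injective on its $p$-primary part. So we may assume $m = p^r > 1$. Then
$\tate^i(G;\Lambda^j L)$ is unchanged by localization at $p$, and hence depends
only on the $\IZ_{(p)}G$-module $L_{(p)}$.

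The element $N = \sum_{c \in C} c$ maps $L$ into $L^C = 0$. It is the $p^r$-th
cyclotomic polynomial in $t$, so $L$ is a module over $\IZ G/(N) = \IZ[\zeta]$,
where $\zeta = \exp(2\pi i/p^r)$. This module is torsion-free, since every non-zero
element of $\IZ[\zeta]$ divides a non-zero integer. The ring $\IZ[\zeta]$ is a
Dedekind domain with a single prime above $p$ (see~\cite[I.10]{Neukirch}), so
$\IZ_{(p)}[\zeta]$ is a discrete valuation ring. Therefore
$L_{(p)} \cong \IZ_{(p)}[\zeta]^k$ for some $k$.

If $S$ has $k$ orbits and $c$ generates $C$, then
$L_S = (1-c)\IZ[S] \cong \IZ[\zeta]^k$, because the annihilator of $1-c$ in $\IZ G$
is $(N)$. Hence $L_{(p)} \cong (L_S)_{(p)}$.
\end{proof}

\begin{proposition}\label{pro:Koszul}
Let $L = L_S$. There are free $\IZ G$-modules $A_1, A_2, \ldots$ and permutation
modules $B_0, B_1, \ldots$ which fit, for each $j \ge 0$, into an exact sequence of
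$\IZ G$-modules
\[
0 \to \Lambda^j L \to A_1 \otimes \Lambda^{j-1} L \to A_2 \otimes \Lambda^{j-2} L
\to \cdots \to A_j \to B_j \to 0.
\]
\end{proposition}

\begin{proof}
Regard the elements of $S$ as variables of degree one, so that $L$ consists of
linear forms in the polynomial ring $\Sym(\IZ[S])$. Define graded rings with
$G$-action
\[
A = \Sym(\IZ[S]) \Big/ \Bigl(\,\prod_{s \in O} s \;\Big|\; O \in S/C \Bigr),
\qquad B = A/LA .
\]

The monomials whose support contains no $C$-orbit form a $\IZ$-basis of $A$, and
$G$ permutes them. If such a monomial is fixed by some $g \neq 1$, it is fixed by
$C$. Its support is then a union of $C$-orbits, hence empty. So $A_d$ is a free
$\IZ G$-module for $d \ge 1$.

Dividing by $L$ identifies the $p$ variables in each $C$-orbit $O$ with a single
variable $x_O$. Thus $B = \IZ[x_O \mid O \in S/C]/(x_O^p \mid O \in S/C)$, and $G$
permutes the monomial basis of each $B_j$.

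Next, $A$ is free as a $\Sym(L)$-module. Indeed, choose an element $s_O$ in each
orbit $O$. Then $\Sym(\IZ[S])$ is the polynomial ring over $\Sym(L)$ in the $s_O$.
The relation
\[
\prod_{s \in O} s = \prod_{s \in O} \bigl(s_O + (s - s_O)\bigr)
\]
is a monic polynomial over $\Sym(L)$ of degree $p$ in the one variable $s_O$. So
the monomials in the $s_O$ with all exponents less than $p$ form a basis.

The Koszul complex $\Sym(L) \otimes \Lambda^* L$, with differential
\[
a \otimes v_1 \wedge \cdots \wedge v_e \;\mapsto\;
\sum_{l=1}^e (-1)^{l-1}\, a v_l \otimes
v_1 \wedge \cdots \wedge \widehat{v_l} \wedge \cdots \wedge v_e ,
\]
is a resolution of $\IZ$ over $\Sym(L)$ (see~\cite[Corollary~4.5.5]{Weibel}).
Applying the exact functor $A \otimes_{\Sym(L)} -$ gives a resolution
$A \otimes \Lambda^* L \to B$. Its maps commute with $G$ and preserve the total
degree. The part of total degree $j$ is the required sequence.
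\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Tate}]
By Lemma~\ref{lem:reduction} we may take $L = L_S$. In the sequence of
Proposition~\ref{pro:Koszul}, the $j$ terms between $\Lambda^j L$ and $B_j$ are
free $\IZ G$-modules. Dimension shifting gives
\[
\tate^i(G;\Lambda^j L) \cong \tate^{i-j}(G;B_j).
\]
By Shapiro's Lemma the right side is a sum of groups $\tate^{i-j}(H;\IZ)$ for
subgroups $H \subseteq G$. Since $H$ is cyclic, these vanish if $i-j$ is odd.
\end{proof}

\begin{remark}
The proof also computes the remaining groups for $m = p^r$. If $i+j$ is even, then
$\tate^i(G;\Lambda^j L)$ has one cyclic summand for each $G$-orbit of functions
$S/C \to \{0,\ldots,p-1\}$ whose values add up to $j$. The order of the summand is
the order of the stabilizer.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{the:positive}}\label{sec:positive}

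In this section $m$ is arbitrary. We include the proof of the following standard
lemma.

\begin{lemma}\label{lem:obstruction}
Let $D_*$ be a chain complex of $\IZ G$-modules with homology $H_*$. Fix $j$ and a
projective resolution $Q_*$ of $H_j$. If $\Ext^r_{\IZ G}(H_j,H_{j+r-1}) = 0$ for all
$r \ge 2$, then there is a chain map $Q_*[j] \to D_*$ inducing the identity
on~$H_j$.
\end{lemma}

\begin{proof}
We construct maps $f_r \colon Q_r \to D_{j+r}$ with
$\partial f_r = f_{r-1}\partial$. Let $f_0$ be a lift of $Q_0 \to H_j$ to the
cycles. Then $f_0 \partial$ takes values in the boundaries, so $f_1$ exists.

Let $r \ge 2$ and suppose that $f_0,\ldots,f_{r-1}$ are given. The map
$f_{r-1}\partial$ takes values in the cycles and so induces a cocycle
$Q_r \to H_{j+r-1}$. By assumption this cocycle equals $h\partial$ for some
$h \colon Q_{r-1} \to H_{j+r-1}$. Subtract from $f_{r-1}$ a lift of $h$ to the
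cycles. This does not change $\partial f_{r-1}$, and now $f_{r-1}\partial$ takes
values in the boundaries, so $f_r$ exists. Each map is altered at most once, and
$f_0$ is never altered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:positive}]
Let $P_*$ be a free resolution of $\IZ$ over $\IZ\Gamma$, and put
$D_* = \IZ \otimes_{\IZ L} P_*$. This is a complex of free $\IZ G$-modules with
homology $H_j = H_j(L) = \Lambda^j L$. For $j \ge 0$ and $r \ge 2$ we have
\[
\Ext^r_{\IZ G}(H_j,H_{j+r-1}) \cong
\tate^r\bigl(G;\Lambda^j L\dual \otimes \Lambda^{j+r-1} L\bigr),
\]
and this is a direct summand of
\[
\tate^r\bigl(G;\Lambda^{2j+r-1}(L\dual \oplus L)\bigr).
\]
No $g \neq 1$ has the eigenvalue $1$ on $L$, so the same holds on
$L\dual \oplus L$. Since $r + (2j+r-1)$ is odd, the last group vanishes by
Theorem~\ref{the:Tate}.

Choose projective resolutions $Q^j_*$ of the $H_j$. Lemma~\ref{lem:obstruction}
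now gives a chain map
\[
\bigoplus_{j=0}^n Q^j_*[j] \to D_*
\]
which is an isomorphism on homology. Both complexes are projective and bounded
below, so it is a $\IZ G$-chain homotopy equivalence.

Let $F_*$ be a projective resolution of $\IZ$ over $\IZ G$. The spectral
sequence~\eqref{eq:LHS} is that of the double complex
\begin{equation}\label{eq:double}
\hom_{\IZ G}\bigl(F_*,\hom_{\IZ L}(P_*,M)\bigr)
= \hom_{\IZ G}\bigl(F_*,\hom_{\IZ}(D_*,M)\bigr),
\end{equation}
filtered by the degree in $F_*$. Replacing $D_*$ by $\bigoplus_j Q^j_*[j]$ induces
an isomorphism on $E_1$, hence on all later terms and on the filtered abutment.
After this replacement, \eqref{eq:double} is a direct sum of double complexes
indexed by $j$. As $H_j$ is $\IZ$-free, $\hom_{\IZ}(Q^j_*[j],M)$ has cohomology only
in degree $j$. So the $E_1$-term of the $j$-th summand is concentrated in row $j$.
Therefore $d_r = 0$ for $r \ge 2$, and the $j$-th summand contributes exactly
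$E_2^{k-j,j}$ to $H^k(\Gamma;M)$. This direct sum decomposition splits the
filtration.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The counterexample}\label{sec:negative}

Now let $G$ and $L$ be as in Theorem~\ref{the:negative}, and take $M = \IZ$. Put
\[
X = \IZ G\big/\bigl((t-1)(t^2+1)\bigr).
\]
Both blocks of the matrix have characteristic polynomial $(t-1)(t^2+1)$. Acting on
columns, they define cyclic modules generated by $e_3$ and $e_4$ respectively.
Hence $L \cong X \oplus X$.

Let $\IZ^-$ be $\IZ$ with $t$ acting by $-1$. Since $X \cong (1+t)\IZ G$, there is
an exact sequence
\begin{equation}\label{eq:X}
0 \to X \to \IZ G \to \IZ^- \to 0.
\end{equation}
Its dual exhibits $X\dual$ as the quotient of $\IZ G$ by $1 - t + t^2 - t^3$, so
$X\dual \cong X$. The sequence also identifies the $3$-torus
$T = (\IR \otimes X)/X$ with
\[
\{(z_0,z_1,z_2,z_3) \in (S^1)^4 \mid z_0 z_2 = z_1 z_3\},
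\]
where $t$ shifts the coordinates cyclically. The Borel construction
$EG \times_G (T \times T)$ is a model for $B\Gamma$.

\begin{lemma}\label{lem:E2}
We have $E_2^{i,j} = 0$ for odd $i$, and $\prod_{i+j=7} |E_2^{i,j}| = 2^{12}$.
\end{lemma}

\begin{proof}
Since $t$ has determinant $1$ on $X$, we have $\Lambda^3 X\dual \cong \IZ$ and
$\Lambda^2 X\dual \cong X$. So $H^0(T),\ldots,H^3(T)$ are $\IZ, X, X, \IZ$. By the
K\"unneth formula each $H^j(L)$ is a sum of copies of $\IZ$, $X$ and $X \otimes X$,
and
\[
H^1(L) \cong H^5(L) \cong X^2, \qquad H^3(L) \cong \IZ^2 \oplus (X \otimes X)^2 .
\]
Dimension shifting with~\eqref{eq:X} gives
\[
\tate^i(G;X) \cong \tate^{i-1}(G;\IZ^-), \qquad
\tate^i(G;X \otimes X) \cong \tate^{i-2}(G;\IZ^- \otimes \IZ^-) = \tate^{i-2}(G;\IZ).
\]
Hence the groups $\tate^i(G;-)$ of $\IZ$, $X$, $X \otimes X$ vanish for odd $i$, and
have orders $4$, $2$, $4$ for even $i$. In total degree $7$ only $E_2^{6,1}$,
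$E_2^{4,3}$ and $E_2^{2,5}$ remain. Their orders are $2^2$, $2^8$ and $2^2$.
\end{proof}

\begin{lemma}\label{lem:H7}
The group $H^7(\Gamma)$ has order $2^{10}$.
\end{lemma}

\begin{proof}
Let $Y \subseteq T \times T$ be the fixed set of $t^2$. The action is free outside
$Y$, so the equivariant cohomology $H^k_G(T \times T,Y)$ is the cohomology of the
quotient pair, which vanishes for $k \ge 7$. Thus $H^7(\Gamma) \cong H^7_G(Y)$.

The fixed set of $t^2$ in $T$ consists of the points $(a,b,a,b)$ with $b = \pm a$.
These form two circles. On the first $t$ acts trivially, and on the second by
$a \mapsto -a$. So $Y$ consists of four $2$-tori. On one of them $G$ acts
trivially, and on each of the other three $t$ acts by a translation of order two.

The Borel construction of each of these tori is aspherical. Its fundamental group
consists of the pairs $(v,g) \in \IR^2 \times G$ such that translation by $v$ lifts
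the action of $g$. This is a finitely generated abelian group of rank two whose
torsion subgroup is the kernel of the $G$-action. So it is $\IZ^2 \times \IZ/4$ for
the first torus and $\IZ^2 \times \IZ/2$ for the others. The K\"unneth formula gives
$H^7(\IZ^2 \times \IZ/q) \cong (\IZ/q)^2$, whence
$H^7(\Gamma) \cong (\IZ/4)^2 \oplus (\IZ/2)^6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:negative}]
By Lemmas~\ref{lem:E2} and~\ref{lem:H7}, some $d_r$ with $r \ge 2$ is non-zero. We
have $d_3 = 0$ because the odd columns vanish. It remains to show that $d_r = 0$ for
$r \ge 4$.

We work in the derived category of $\IZ G$-modules. The origin and the
$G$-invariant fundamental cycle define a map $\IZ \oplus \IZ[3] \to C_*(T)$. The
augmentation and the map $C_*(T) \to C_*(T,T \setminus \{0\}) \simeq \IZ[3]$ define
a map in the other direction. The composite endomorphism of $\IZ \oplus \IZ[3]$ is
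an isomorphism on homology. Hence
\[
C_*(T) \simeq \IZ \oplus \IZ[3] \oplus K_*,
\]
where $K_*$ is a complex of $\IZ$-free modules whose homology is $\IZ$-free and lies
in degrees $1$ and $2$. The complex $D_*$ in~\eqref{eq:double} is equivalent to
$C_*(T) \otimes C_*(T)$. It is therefore equivalent to a direct sum of complexes
each of which has homology in at most three consecutive degrees. From $E_2$ on, the
spectral sequence is accordingly a direct sum of spectral sequences with at most
three consecutive non-zero rows. Since $d_r$ lowers the row by $r-1$, it vanishes
for $r \ge 4$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
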